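\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dq}{{\rm d}_q}
\allowdisplaybreaks

\title{Kaneko's $q$-Selberg Integrals and Newton Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Kaneko's two generalizations of the $q$-Selberg integral formula, which were obtained from the quadratic norms of Koornwinder polynomials. One Newton expansion locates all the zeros of the normalized integral when $\alpha+\beta$ is fixed, and Selberg's induction determines the remaining factor. The only evaluation assumed is the $q$-beta integral in one variable. We also show that the two formulas differ only by a change of variables.
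\end{abstract}

\section{Introduction}

Selberg's integral \cite{Se} extends Euler's beta integral to $n$ variables; its history is surveyed in \cite{FW}. A $q$-analogue was conjectured by Askey \cite{As} and established by Habsieger \cite{Hab} and Kadell \cite{Kad}. This paper concerns a generalization due to Kaneko \cite{Kan}, in which the variables fall into two groups.

Fix $0<q<1$. For $r\in\mathbb Z_{\ge0}\cup\{\infty\}$ we write
\[
(x)_r=\prod_{0\le s<r}(1-xq^s),\qquad [x]_q=\frac{1-q^x}{1-q},\qquad
\Gamma_q(x)=(1-q)^{1-x}\frac{(q)_\infty}{(q^x)_\infty},
\]
so that $\Gamma_q(x+1)=[x]_q\Gamma_q(x)$. Multiple $q$-integrals are iterates of
$\int_0^1f(t)\,\dq t=(1-q)\sum_{s\ge0}f(q^s)q^s$, and $\dq t$ also stands for $\dq t_1\cdots\dq t_n$. The one result we quote is the $q$-beta integral \cite[(1.11.7)]{GR}, a form of the $q$-binomial theorem: for $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$,
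\begin{equation}\label{beta}
\int_0^1w(t)\,\dq t=B_q(\alpha,\beta):=\frac{\Gamma_q(\alpha)\Gamma_q(\beta)}{\Gamma_q(\alpha+\beta)},
\qquad\text{where}\quad w(t)=t^{\alpha-1}\frac{(qt)_\infty}{(q^\beta t)_\infty}.
\end{equation}
Let $n=n_0+n_1$ with $n_0,n_1,k\in\mathbb Z_{\ge0}$. Kaneko's integrals are
\begin{align}
I_{n_0,n_1}(\alpha,\beta,k)={}&\int_{[0,1]^n}\prod_{i=n_0+1}^nt_i(1-q^\beta t_i)
\prod_{n_0<i<j\le n}(t_i-q^{-k}t_j)(t_i-q^{k+1}t_j)\notag\\
&\qquad\times\prod_{i=1}^nw(t_i)\prod_{1\le i<j\le n}t_i^{2k}\Bigl(q^{1-k}\frac{t_j}{t_i}\Bigr)_{2k}\,\dq t,\label{I}\\
I'_{n_0,n_1}(\alpha,\beta,k)={}&\int_{[0,1]^n}\prod_{i=n_0+1}^nt_i(1-t_i)
\prod_{n_0<i<j\le n}(t_i-q^{-k-1}t_j)(t_i-q^{k}t_j)\notag\\
&\qquad\times\prod_{i=1}^nw(t_i)\prod_{1\le i<j\le n}t_i^{2k}\Bigl(q^{-k}\frac{t_j}{t_i}\Bigr)_{2k}\,\dq t.\label{II}
\end{align}
For $n=0$ both are understood to be $1$. For $n_1=0$, \eqref{I} is the $q$-Selberg integral. The main theorem of \cite{Kan}, Theorem 7.3 there, expresses \eqref{I} and \eqref{II} as products of $q$-gamma functions when $n_1\ge2$. We prove it for all $n_0,n_1\ge0$; the formulas are displayed in Theorem \ref{main} below.

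Kaneko's proof starts from the norm formula for nonsymmetric Koornwinder polynomials. It antisymmetrizes in the affine Hecke algebra, and then takes two scaling limits by deforming contours and estimating residues. We know of no other proof. The same pattern of interactions between the variables occurs in the constant term conjecture of Baker and Forrester \cite{BF}, which corresponds to an integral with different one-variable weights. That conjecture was proved by K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV}, and has been extended in \cite{XZ,Z,HJZ}. Kaneko asked whether the interpolation method of \cite{KNPV} could be applied to his formula.

Our proof does use interpolation, although it does not pass to constant terms. Its outline is that of Selberg's original proof \cite{Se}, which Habsieger \cite{Hab} adapted to the $q$-case: integrate a polynomial term by term, extract common factors, compare degrees, and find the constant by letting $\alpha\to0$. The common factors come from an argument of the type of Alon's Combinatorial Nullstellensatz \cite{Al}, as applied to Dyson products in \cite{KP,KN,KNPV}. Spacing arguments like our Lemma \ref{gap} appear in those papers and in the root-counting method of Gessel and Xin \cite{GX}. We add two observations. First, a single Newton expansion gives the factors in $\alpha$ and in $\beta$ together. Second, if $\alpha+\beta$ is held fixed, these factors exhaust the degree. The complicated dependence on $\alpha+\beta$ then comes out of the induction.

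Section \ref{s2} treats the Newton expansion. In Section \ref{s3} we determine \eqref{I} up to a function of $\alpha+\beta$ and compute its limit at $\alpha=0$. Section \ref{s4} contains the evaluation of both integrals.

\section{Newton expansion}\label{s2}

In this section we restrict the terms that can occur in two expansions of the polynomial part of the integrand. Put $\chi_i=0$ for $i\le n_0$ and $\chi_i=1$ for $i>n_0$. The factors of \eqref{I} that involve two variables multiply to
\[
\Delta(t)=\prod_{1\le i<j\le n}\ \prod_{r=1-k-\chi_i}^{k+\chi_i}(t_i-q^rt_j),
\]
which is homogeneous of degree $d=2k\binom n2+2\binom{n_1}2$. Define
\[
F(t)=\Delta(t)\prod_{i>n_0}(1-t_i),\qquad G(t)=\Delta(t)\prod_{i>n_0}t_i,
\]
and
\[
e_i=(i-1)k+\max(i-n_0,0),\qquad E=\sum_{i=1}^ne_i=k\binom n2+\binom{n_1+1}2.
\]
Note that
\begin{equation}\label{deg}
2E=d+2n_1.
\end{equation}

\begin{Definition}
A vector $\mu\in\mathbb Z_{\ge0}^n$ is \emph{admissible} if its $i$th smallest entry is at least $e_i$ for every $i$.
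\end{Definition}

Increasing the entries of an admissible vector keeps it admissible. If $\mu$ is admissible, then $\prod_i(z)_{e_i}$ divides $\prod_i(z)_{\mu_i}$ as a polynomial in $z$.

\begin{Lemma}\label{gap}
If $u\in\mathbb Z_{\ge0}^n$ and $F(q^{-u_1},\dots,q^{-u_n})\ne0$, then $u$ is admissible.
\end{Lemma}

\begin{proof}
Since no factor of $F$ vanishes, we have $u_i\ge\chi_i$ for all $i$, and
\begin{equation}\label{alt}
u_j-u_i>k+\chi_i\quad\text{or}\quad u_i-u_j\ge k+\chi_i\qquad\text{for all } i<j.
\end{equation}
List the indices as $\pi_1,\dots,\pi_n$ in increasing order of $u$, putting the larger index first in case of a tie. We claim that
\[
u_j-u_i\ge k+\chi_j\qquad\text{whenever $j$ comes after $i$ in the list.}
\]
If $i<j$, then $u_i<u_j$, so the first alternative of \eqref{alt} holds and $u_j-u_i\ge k+1$. If $j<i$, apply \eqref{alt} to the pair $(j,i)$. The first alternative is excluded by $u_i\le u_j$, and the second is the claim.

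Adding these inequalities along the list, starting from $u_{\pi_1}\ge\chi_{\pi_1}$, gives
\[
u_{\pi_p}\ge(p-1)k+\chi_{\pi_1}+\dots+\chi_{\pi_p}\ge e_p,
\]
because only $n_0$ of the $\chi_i$ are zero.
\end{proof}

The product $\prod_i(t_i)_{\mu_i}$ is a nonzero multiple of $t^\mu=\prod_it_i^{\mu_i}$ plus terms of lower degree. These products therefore form a basis of the polynomial ring, and we have finite expansions
\begin{equation}\label{exp}
F(t)=\sum_\mu f_\mu\prod_{i=1}^n(t_i)_{\mu_i},\qquad G(t)=\sum_{|\mu|=d+n_1}g_\mu t^\mu,
\end{equation}
where $|\mu|=\mu_1+\dots+\mu_n$.

\begin{Proposition}\label{supp}
If $f_\mu\ne0$ or $g_\mu\ne0$, then $\mu$ is admissible.
\end{Proposition}

\begin{proof}
Suppose $f_\mu\neq0$. Choose $u\le\mu$ minimal in the coordinatewise order such that $f_u\ne0$. For $r,s\in\mathbb Z_{\ge0}$, $(q^{-s})_r$ vanishes exactly when $r>s$. So only one term of the expansion survives at $t_i=q^{-u_i}$:
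\[
F(q^{-u_1},\dots,q^{-u_n})=f_u\prod_{i=1}^n(q^{-u_i})_{u_i}\ne0.
\]
By Lemma \ref{gap}, $u$ is admissible, and hence so is $\mu$.

The homogeneous part of $F$ of top degree is $(-1)^{n_1}G$. Comparing top degrees in \eqref{exp} shows that, for $|\mu|=d+n_1$, $g_\mu$ is a nonzero multiple of $f_\mu$. This proves the assertion for $g_\mu$.
\end{proof}

\section{Dependence on $\alpha$ and $\beta$}\label{s3}

In this section we integrate the expansions \eqref{exp} term by term. We take $\alpha,\beta>0$ real and put
\[
\sigma=\alpha+\beta,\qquad a=q^\alpha,\qquad b=q^\beta,\qquad c=ab=q^\sigma.
\]
By \eqref{beta}, for $r,s\in\mathbb Z_{\ge0}$,
\begin{equation}\label{mom}
\int_0^1t^r(bt)_s\,w(t)\,\dq t=B_q(\alpha+r,\beta+s)=B_q(\alpha,\beta)\frac{(a)_r(b)_s}{(c)_{r+s}}.
\end{equation}
The integrand of \eqref{I} is $\prod_iw(t_i)$ times a polynomial. Since $\Delta$ is homogeneous, this polynomial can be written in two ways:
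\begin{equation}\label{two}
G(t)\prod_{i=1}^n(bt_i)_{\chi_i}=b^{-d}F(bt_1,\dots,bt_n)\prod_{i=1}^nt_i^{\chi_i}.
\end{equation}

\begin{Proposition}\label{shape}
The quotient
\[
I_{n_0,n_1}(\alpha,\beta,k)\Big/\Bigl(q^{(E-n_1)\alpha}\prod_{i=1}^n\Gamma_q(\alpha+e_i)\Gamma_q(\beta+e_i)\Bigr)
\]
depends on $\alpha$ and $\beta$ only through $\sigma$.
\end{Proposition}

\begin{proof}
Fix $c\in(0,1)$ and let $a$ range over $(c,1)$, with $b=c/a$. Put
\[
P(a)=a^{n_1}B_q(\alpha,\beta)^{-n}I_{n_0,n_1}(\alpha,\beta,k).
\]
Applying \eqref{exp} and \eqref{mom} to the two sides of \eqref{two} gives
\begin{align}
P(a)&=(a-c)^{n_1}\sum_{|\mu|=d+n_1}g_\mu\prod_{i=1}^n\frac{(a)_{\mu_i}}{(c)_{\mu_i+\chi_i}}\label{P1}\\
&=a^{n_1}(1-a)^{n_1}\Bigl(\frac ac\Bigr)^d\sum_\mu f_\mu\prod_{i=1}^n\frac{(c/a)_{\mu_i}}{(c)_{\mu_i+\chi_i}}.\label{P2}
\end{align}
The two expressions agree on an interval, hence as Laurent polynomials in $a$. By \eqref{P1} and \eqref{deg}, $P$ is a polynomial of degree at most $2E$.

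By Proposition \ref{supp}, only admissible $\mu$ contribute to either sum. Thus \eqref{P1} shows that $P$ vanishes, with multiplicities, at the $E$ zeros of $\prod_i(a)_{e_i}$. Likewise \eqref{P2} shows that it vanishes at the $E$ zeros of $\prod_i(c/a)_{e_i}$. The former zeros lie in $[1,\infty)$ and the latter in $(0,1)$, so together they number $2E$. Hence
\[
P(a)=\lambda\,a^E\prod_{i=1}^n(a)_{e_i}(c/a)_{e_i}
\]
with $\lambda$ independent of $a$. Multiply by $a^{-n_1}B_q(\alpha,\beta)^n$ and use $\Gamma_q(x)(q^x)_e=(1-q)^e\,\Gamma_q(x+e)$ to conclude.
\end{proof}

\begin{Lemma}\label{lim}
Let $n_0\ge1$, $k\ge1$ and $\sigma>0$. Then
\begin{equation}\label{rec}
\lim_{\alpha\to+0}\frac{I_{n_0,n_1}(\alpha,\sigma-\alpha,k)}{\Gamma_q(\alpha)}
=q^{kn_1}\frac{[n_0k]_q}{[k]_q}\,I_{n_0-1,n_1}(2k,\sigma,k).
\end{equation}
\end{Lemma}

\begin{proof}
The left side of \eqref{two} gives the finite sum
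\begin{equation}\label{fin}
I_{n_0,n_1}(\alpha,\beta,k)=\sum_\mu g_\mu\prod_{i=1}^nB_q(\alpha+\mu_i,\beta+\chi_i).
\end{equation}
Since $k\ge1$, an admissible $\mu$ has at most one zero entry. As $\alpha\to+0$ we have $1/\Gamma_q(\alpha)\to0$ and $B_q(\alpha,\beta+\chi_i)/\Gamma_q(\alpha)\to1$. So the limit equals
\[
\sum_{l=1}^n\sum_{\mu\colon\mu_l=0}g_\mu\prod_{i\ne l}B_q(\mu_i,\sigma+\chi_i)
=\sum_{l=1}^n\int_{[0,1]^{n-1}}G(t)\big|_{t_l=0}\,\prod_{i\ne l}t_i^{-1}\frac{(qt_i)_\infty}{(q^{\sigma+\chi_i}t_i)_\infty}\,\dq t_i.
\]
For $l>n_0$, $G$ vanishes at $t_l=0$. For $l\le n_0$, setting $t_l=0$ turns the factor of $\Delta$ attached to a pair $i<l$ into $t_i^{2k}$, and the factor attached to a pair $l<j$ into $q^kt_j^{2k}$. The other factors make up the polynomial $G$ for $(n_0-1,n_1)$. Hence the $l$th term is $q^{k(n-l)}I_{n_0-1,n_1}(2k,\sigma,k)$. Summing over $1\le l\le n_0$ gives \eqref{rec}.
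\end{proof}

\section{Evaluation of the integrals}\label{s4}

We now solve the recursion \eqref{rec}. Put
\begin{align*}
K_{n_0}&=\prod_{i=1}^{n_0}\frac{\Gamma_q(1+ik)}{\Gamma_q(1+k)}\prod_{j=1}^{n_1}\frac{[(1+k)j]_q\,\Gamma_q(j+(n_0+j)k)}{\Gamma_q(2+k)},\\
H_{n_0}(\sigma)&=\frac{\prod_{j=1}^{n_1}\Gamma_q(\sigma+j+(n_0+j-2)k)}
{\prod_{i=1}^{n_0}\Gamma_q(\sigma+(n_0+i-2)k)\prod_{j=1}^{2n_1}\Gamma_q(\sigma+j+(2n_0+j-2)k)},\\
C_{n_0}(\alpha)&=\frac{n_1(n_1-1)(2n_1-1)}6+\binom{n_1}2\alpha+\Bigl(n_0n_1^2+\frac{n_1(n_1-1)(4n_1-5)}6\Bigr)k\\
&\qquad+\binom n2\alpha k+2\binom n3k^2,\\
C'_{n_0}(\alpha)&=\frac{n_1(n_1^2+2)}3+\binom{n_1+1}2\alpha+\Bigl(\frac{n_1(n_1+1)(3n-n_1-2)}3-\binom{n_1}2-\binom n2\Bigr)k\\
&\qquad+\binom n2\alpha k+2\binom n3k^2.
\end{align*}
When $n_0=0$, the numerator of $H_{n_0}$ is to be cancelled against the first $n_1$ factors of the denominator. With this convention, every $q$-gamma function in the theorem below has an argument with positive real part. Recall that $e_i=(i-1)k$ for $i\le n_0$ and $e_{n_0+j}=j+(n_0+j-1)k$ for $1\le j\le n_1$.

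\begin{Theorem}[{Kaneko \cite[Theorem 7.3]{Kan}}]\label{main}
For $n_0,n_1,k\in\mathbb Z_{\ge0}$ and $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$,
\begin{align}
I_{n_0,n_1}(\alpha,\beta,k)&=q^{C_{n_0}(\alpha)}K_{n_0}H_{n_0}(\alpha+\beta)\prod_{i=1}^n\Gamma_q(\alpha+e_i)\Gamma_q(\beta+e_i),\label{A}\\
I'_{n_0,n_1}(\alpha,\beta,k)&=q^{C'_{n_0}(\alpha)}K_{n_0}H_{n_0}(\alpha+\beta)\prod_{i=1}^n\Gamma_q(\alpha+e_i)\Gamma_q(\beta+e_i).\label{B}
\end{align}
\end{Theorem}

\begin{proof}
Denote the right side of \eqref{A} by $J_{n_0,n_1}(\alpha,\beta,k)$. Formula \eqref{fin} is valid for $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$, so both sides of \eqref{A} are holomorphic there. We may thus assume $\alpha,\beta>0$ in proving \eqref{A}.

\medskip
\emph{Step 1. If \eqref{A} holds for $(n_0-1,n_1,k)$, it holds for $(n_0,n_1,k)$.}

For $k=0$ the variable $t_1$ separates, and raising $n_0$ by one multiplies both $I$ and $J$ by $B_q(\alpha,\beta)$. Let $k\ge1$. The coefficient of $\alpha$ in $C_{n_0}(\alpha)$ is $E-n_1$. By Proposition \ref{shape}, the ratio $I_{n_0,n_1}/J_{n_0,n_1}$ therefore depends only on $\sigma$, and we may compute it by letting $\alpha\to+0$ with $\sigma$ fixed. In view of Lemma \ref{lim} and the hypothesis, it suffices to show that $J$ also satisfies \eqref{rec}, with a nonzero limit.

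We have $e_1=0$, and the sequence $(e_i)$ belonging to $(n_0-1,n_1)$ is $e_2-k,\dots,e_n-k$. Hence
\begin{align*}
\lim_{\alpha\to+0}\frac{J_{n_0,n_1}(\alpha,\sigma-\alpha,k)}{\Gamma_q(\alpha)}
&=q^{C_{n_0}(0)}K_{n_0}H_{n_0}(\sigma)\prod_{i=2}^n\Gamma_q(e_i)\prod_{i=1}^n\Gamma_q(\sigma+e_i)\ne0,\\
J_{n_0-1,n_1}(2k,\sigma,k)&=q^{C_{n_0-1}(2k)}K_{n_0-1}H_{n_0-1}(\sigma+2k)\prod_{i=2}^n\Gamma_q(e_i+k)\Gamma_q(\sigma+e_i-k).
\end{align*}
The definitions give
\begin{gather*}
C_{n_0}(0)-C_{n_0-1}(2k)=n_1^2k-2\binom{n_1}2k+2\left(\binom n3-\binom{n-1}3-\binom{n-1}2\right)k^2=kn_1,\\
\frac{K_{n_0}}{K_{n_0-1}}=\frac{\Gamma_q(1+n_0k)}{\Gamma_q(1+k)}\prod_{i>n_0}\frac{\Gamma_q(e_i+k)}{\Gamma_q(e_i)}
=\frac{[n_0k]_q}{[k]_q}\prod_{i=2}^n\frac{\Gamma_q(e_i+k)}{\Gamma_q(e_i)},\\
\frac{H_{n_0-1}(\sigma+2k)}{H_{n_0}(\sigma)}=\Gamma_q(\sigma+(n_0-1)k)\prod_{i>n_0}\frac{\Gamma_q(\sigma+e_i)}{\Gamma_q(\sigma+e_i-k)}
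=\frac{\prod_{i=1}^n\Gamma_q(\sigma+e_i)}{\prod_{i=2}^n\Gamma_q(\sigma+e_i-k)}.
\end{gather*}
In the last two lines the factors with $i\le n_0$ telescope. These three identities give \eqref{rec} for $J$.

\medskip
\emph{Step 2. Proof of \eqref{A}.}

For $n=0$ both sides equal $1$. By Step 1, \eqref{A} then holds for $n_1=0$ and all $n_0$ and $k$. Next, by \eqref{I},
\[
I_{0,n}(\alpha,\beta,k)=I_{n,0}(\alpha+1,\beta+1,k+1).
\]
The same relation holds for $J$. Indeed, for $(n_0,n_1)=(0,n)$ we have $e_i=1+(i-1)(k+1)$ and
\begin{gather*}
K_0=\prod_{j=1}^n\frac{\Gamma_q(1+j(k+1))}{\Gamma_q(2+k)},\qquad
H_0(\sigma)=\prod_{j=1}^n\frac1{\Gamma_q(\sigma+2+(n+j-2)(k+1))},\\
C_0(\alpha)=\binom n2(\alpha+1)(k+1)+2\binom n3(k+1)^2.
\end{gather*}
So \eqref{A} holds for $n_0=0$ and all $n_1$ and $k$. A second application of Step 1 proves it in general.

\medskip
\emph{Step 3. Proof of \eqref{B}.}

In \eqref{II} the pair $i<j$ carries the factor $\prod_{r=-h}^{h-1}(t_i-q^rt_j)$, where $h=k+\chi_i$. If $f(1)=0$, then $\int_0^1f(t)\,\dq t=q\int_0^1f(qt)\,\dq t$. We use this to replace $t_i$ by $qt_i$ for each $i>n_0$. The effects are as follows.
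\begin{itemize}
\item For $i>n_0$, the weight $t_i(1-t_i)w(t_i)\,\dq t_i$ becomes $q^{\alpha+1}t_i(1-q^\beta t_i)w(t_i)\,\dq t_i$.
\item The factor of a pair $i\le n_0<j$ becomes the corresponding factor of $\Delta$.
\item The factor of a pair $n_0<i<j$ is multiplied by $q^{2(k+1)}$.
\end{itemize}
Now reverse the order of $t_1,\dots,t_{n_0}$, and also that of $t_{n_0+1},\dots,t_n$. The factor of a pair $i<j$ within one group becomes
\[
\prod_{r=-h}^{h-1}(t_j-q^rt_i)=q^{-h}\prod_{r=1-h}^{h}(t_i-q^rt_j),
\]
which is $q^{-h}$ times the corresponding factor of $\Delta$. Collecting the powers of $q$, we obtain
\[
I'_{n_0,n_1}(\alpha,\beta,k)=q^{\,n_1(\alpha+1)+(k+1)\binom{n_1}2-k\binom{n_0}2}\,I_{n_0,n_1}(\alpha,\beta,k).
\]
Substituting $n=n_0+n_1$ and $\binom n2=\binom{n_0}2+n_0n_1+\binom{n_1}2$ shows that this exponent is $C'_{n_0}(\alpha)-C_{n_0}(\alpha)$. Thus \eqref{B} follows from \eqref{A}.
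\end{proof}

\begin{Remark}
Formulas \eqref{A} and \eqref{B} are (7.2) and (7.4) of \cite{Kan} with the factors regrouped, and $C_{n_0}(\alpha)$, $C'_{n_0}(\alpha)$ are the exponents $C_I$, $C_{II}$ used there. The case $n_1=0$ of \eqref{A} is the Habsieger--Kadell formula, which is proved along the way in Step 2.
\end{Remark}

\begin{Remark}
For $n_1=0$, the bound on the monomials of $G$ in Proposition \ref{supp} is Selberg's. He obtained it by comparing the largest of several exponents with their mean. That comparison is too weak for the present integrals. For example, if $n_1=2$ and $n\ge4$, the mean exponent of a monomial of $G$ is $(n-1)k+4/n$. This only forces an exponent of at least $(n-1)k+1$, whereas $e_n=(n-1)k+2$. Lemma \ref{gap} supplies the stronger bound, and it also takes the place of Selberg's use of the symmetry $t_i\mapsto1-t_i$.
\end{Remark}

\end{document}
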